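\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\numberwithin{equation}{section}

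\begin{document}

\begin{center}
{\LARGE\bf Lagrangian multiforms on affine coadjoint orbits\\[1mm] for non-ultralocal integrable hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{abstract}
Caudrelier, Dell'Atti and Singh attached to a Lie dialgebra a Lagrangian $1$-form for its hierarchy of Lax equations, and raised the problem of reaching non-ultralocal field theories. We extend their theorem to $1+1$ dimensions without assuming that the $r$-matrix is skew-symmetric. We give a formula for a Lagrangian $2$-form on an affine coadjoint orbit, in which the symmetric part of the $r$-matrix produces a Wess--Zumino term. We determine all its multi-time Euler--Lagrange equations, derive the zero-curvature equations from them and prove the closure relation. The finite-dimensional theorem is the case of level zero. The formula applies more generally to any local Hamiltonians in involution on a current algebra. The closure relation is then equivalent to the vanishing of explicit constants, and an example shows that involutivity alone does not suffice. As an application, we obtain multiforms for the hierarchies of local charges of affine Gaudin models, for every rational twist function which is finite and nonzero at infinity. For a class of sigma models containing the principal chiral model, we also give a multiform without alien derivatives.
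\end{abstract}

\tableofcontents

\section{Introduction}

A Lagrangian multiform, in the sense of Lobb and Nijhoff \cite{LN}, describes a whole integrable hierarchy by one differential form on the space of all its independent variables. The fields must make the action critical on every submanifold of the appropriate dimension. The form must also be closed on these fields, a condition known as the \emph{closure relation}.

A systematic source of examples is the classical $r$-matrix. Caudrelier, Stoppato and Vicedo \cite{CStV} used skew-symmetric $r$-matrices to construct Lagrangian $2$-forms for ultralocal field theories. Caudrelier, Dell'Atti and Singh \cite{CDS} removed skew-symmetry in finite dimensions. For a Lie dialgebra $(\g,R)$ and invariant functions $H_k$, their main theorem states that the $1$-form
\begin{equation}\label{CDSform}
\sum_{k}\Big(\big(L,\partial_{t_k}\varphi\cdot_R\varphi^{-1}\big)-H_k(L)\Big)dt_k\,,\qquad L=\Ad^{R*}_\varphi\Lambda\,,
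\end{equation}
produces the Lax equations $\partial_{t_k}L=[R_\pm\nabla H_k(L),L]$ and satisfies the closure relation. This has since been applied to cyclotomic Gaudin models \cite{CSiV}. Lagrangian $1$-forms are now also available for all Liouville integrable systems \cite{CH} and, through gauge theory, for Hitchin systems \cite{CHSV}. All these systems are finite-dimensional.

In field theory, the symmetric part of $R$ puts a derivative of the delta function into the Poisson bracket of the Lax matrix \cite{Ma}. Such \emph{non-ultralocal} brackets govern the integrable sigma models, which Vicedo identified as affine Gaudin models \cite{Vic}. The paper \cite{CDS} ends with the problem of constructing multiforms for these theories, and this is the problem that we address.

Several earlier results are close to ours. Multiforms can be built coefficient by coefficient from variational symmetries \cite{SNC2,PV}. For Hamiltonian operators with constant coefficients, they were obtained in potential variables by Suris and Vermeeren \cite{SV} for KdV, and by Vergallo and Vermeeren \cite{VV}, who also treat a compatible second operator. Yanagida \cite[Lemma 2.2.1]{Yan} records a formula for any involutive family of the scalar operator $\partial_x$. Up to conventions, that formula is the one-dimensional abelian case of ours. The multiforms of Zakharov--Mikhailov type \cite{SNC1,CStV} cover chiral equations in which the spectra of the currents are prescribed. In a sigma model these spectra are dynamical, and they carry the higher local charges \cite{EHMM,LMV}. We know of no earlier multiform for the flows of these charges.

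We prove the following.
\begin{enumerate}
\item Any local Hamiltonians in involution on a current algebra, of any differential order and with any level, have an explicit Lagrangian $2$-form \eqref{Lag}--\eqref{Lkl}. We compute its whole exterior derivative off shell (Theorem \ref{th:identity}) and find its critical fields (Theorem \ref{th:EL}).
\item For a Lie dialgebra and gauge-invariant Hamiltonians, this form yields the zero-curvature equations and satisfies the closure relation (Theorem \ref{th:dialgebra}). At level zero this is the main theorem of \cite{CDS}.
\item The equivalence between closure and involutivity found in \cite{CDS} fails in field theory. There is exactly one further obstruction, a constant $3$-form which we compute (Corollary \ref{cor:closure} and Proposition \ref{prop:example}).
\item This obstruction vanishes for the local charges of affine Gaudin models, with poles and zeros of any order in the twist function (Theorem \ref{th:Gaudin}). For a class of sigma models, the multiform can be written without alien derivatives (Theorem \ref{th:cov} and Proposition \ref{prop:PCM}).
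\end{enumerate}

Section \ref{sec:back} fixes the setting and Section \ref{sec:main} contains the general results. In Section \ref{sec:cov} we remove the alien derivatives by a reduction. Sections \ref{sec:DS}, \ref{sec:Gaudin} and \ref{sec:PCM} treat the homogeneous Drinfeld--Sokolov hierarchy, affine Gaudin models and the principal chiral model. Section \ref{sec:ccl} lists what remains open.

\section{Background material}\label{sec:back}

\subsection{Lagrangian \texorpdfstring{$2$}{2}-forms}

The multi-time is an open box around the origin, with coordinates $x,t_1,\dots,t_N$, where $N\ge2$. We write $\partial_k=\partial_{t_k}$. The subscripts $xkl$ and $klm$ on a $3$-form denote the coefficients of $dx\wedge dt_k\wedge dt_l$ and $dt_k\wedge dt_l\wedge dt_m$. The symbol $\cyc$ is the sum over cyclic permutations of $k,l,m$.

Let $\Lag$ be a $2$-form whose coefficients depend on a field and finitely many of its derivatives. The field is \emph{critical} if $\int_\Sigma\delta\Lag=0$ for every compact oriented surface $\Sigma$ and every variation vanishing near $\partial\Sigma$. The equations expressing this are the \emph{multi-time Euler--Lagrange equations}. The closure relation is the condition $d\Lag=0$ on critical fields. We use a known criterion, see \cite{SV,SNC2}.

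\begin{lemma}\label{lem:crit}
A field is critical if and only if $\delta d\Lag=0$ for all its variations.
\end{lemma}
\begin{proof}
For necessity, apply Stokes' theorem to the boundaries of small $3$-balls. For sufficiency, a partition of unity reduces us to a variation with compact support in a ball disjoint from $\partial\Sigma$. Then $\delta\Lag$ is a closed $2$-form with compact support in a ball of dimension at least $3$. It has a primitive with compact support in that ball, so $\int_\Sigma\delta\Lag=0$.
\end{proof}

\subsection{Affine coadjoint orbits and local Hamiltonians}

Let $A$ be a connected finite-dimensional real Lie group with Lie algebra $\fa$. We write $(\,,)$ for the pairing of $\fa^*$ with $\fa$, so that $(\ad^*_XJ,Y)=-(J,[X,Y])$. Let $B$ be an invariant symmetric bilinear form on $\fa$, called the \emph{level}. It may be degenerate, and we also regard it as a map $\fa\to\fa^*$. The form
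\[
\gamma(X,Y,Z)=B(X,[Y,Z])
\]
is totally antisymmetric. For a current $J(x)\in\fa^*$ and $\fa$-valued functions $X,Y$, put
\begin{align}
\cD X&=\ad^*_XJ+B\,\partial_xX\,,\\
\Omega(X,Y)&=(J,[X,Y])+\tfrac12B(X,\partial_xY)-\tfrac12B(\partial_xX,Y)\,.
\end{align}
The operator $\cD$ is the Poisson operator of the current algebra. The form $\Omega$ is antisymmetric, and
\begin{equation}\label{DOmega}
(\cD Y,X)=\Omega(X,Y)+\tfrac12\partial_xB(X,Y)\,.
\end{equation}

Fix a function $\Lambda(x)\in\fa^*$. Its affine coadjoint orbit is parametrised by a field $\varphi$ with values in $A$:
\begin{equation}\label{orbit}
J=\Ad^*_\varphi\Lambda+B\,\theta_x\,,\qquad \theta=d\varphi\,\varphi^{-1}=\theta_x\,dx+\sum_k\theta_k\,dt_k\,.
\end{equation}
Here $\theta$ is the pullback of the right Maurer--Cartan form. For a variation with $\delta\varphi\,\varphi^{-1}=\epsilon$ we have $\delta\theta=d\epsilon+[\epsilon,\theta]$, and the invariance of $B$ gives $\delta J=\cD\epsilon$. In particular,
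\begin{equation}\label{MC}
\partial_k\theta_l-\partial_l\theta_k=[\theta_k,\theta_l]\,,\qquad \partial_k\theta_x=\partial_x\theta_k+[\theta_k,\theta_x]\,,\qquad \partial_kJ=\cD\theta_k\,.
\end{equation}

We let $J$ range over a connected open set $U\subset\fa^*$. A \emph{differential function} is a smooth function $f$ of $J$ and finitely many of its $x$-derivatives. Its linearisation is $f'\xi=\frac{d}{ds}f[J+s\xi]|_{s=0}$. Inspection of the highest derivative gives two standard facts.
\begin{itemize}
\item[(F1)] If $\partial_xf=0$, then $f$ is constant.
\item[(F2)] If $(\xi,Z)=\partial_x\,\mu(\xi)$ for all functions $\xi$, where $\mu$ is a linear differential operator, then $\mu=0$ and $Z=0$.
\end{itemize}

Let $H_k=\int h_k\,dx$, $k=1,\dots,N$, where the $h_k$ are differential functions. Integration by parts defines the variational derivative $a_k\in\fa$ and a linear differential operator $\tau_k$ by
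\begin{equation}\label{tau}
h_k'\xi=(\xi,a_k)+\partial_x\tau_k(\xi)\,.
\end{equation}
Both are unique by (F2). Put $\sigma_k(\xi,\eta)=\tau_k(\eta)'\xi-\tau_k(\xi)'\eta$, where the primes act only on the coefficients of $\tau_k$. Since the second variation of $h_k$ is symmetric,
\begin{equation}\label{sigma}
\partial_x\sigma_k(\xi,\eta)=(\xi,a_k'\eta)-(\eta,a_k'\xi)\,.
\end{equation}
If $h_k$ contains no derivatives of $J$, then $\tau_k$ and $\sigma_k$ vanish.

The Poisson bracket is $\{H_k,H_l\}=\int\Omega(a_k,a_l)\,dx$, and the Hamiltonian flows are
\begin{equation}\label{flows}
\partial_kJ=v_k\,,\qquad v_k=\cD a_k\,.
\end{equation}
The $H_k$ are \emph{in involution} if there are differential functions $w_{kl}=-w_{lk}$ such that
\begin{equation}\label{inv}
\Omega(a_k,a_l)=\partial_xw_{kl}\,.
\end{equation}

\subsection{Lie dialgebras and zero-curvature equations}\label{sec:dial}

We refer to \cite{STS} for Lie dialgebras. Let $\g$ be a real Lie algebra with a nondegenerate invariant symmetric form $\langle\,,\rangle$. Let $R:\g\to\g$ solve the modified classical Yang--Baxter equation (mCYBE)
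\[
[RX,RY]-R\big([RX,Y]+[X,RY]\big)=-[X,Y]\,.
\]
Then $[X,Y]_R=\frac12([RX,Y]+[X,RY])$ defines a Lie algebra $\g_R$, and the maps $R_\pm=\frac12(R\pm\mathrm{id})$ are homomorphisms $\g_R\to\g$. With $X_\pm=R_\pm X$, we have $X=X_+-X_-$ and $[X,Y]_R=[X_+,Y_+]-[X_-,Y_-]$. For any $c\in\RR$, the form
\begin{equation}\label{BR}
B(X,Y)=c\langle X_+,Y_+\rangle-c\langle X_-,Y_-\rangle=\tfrac c2\big(\langle RX,Y\rangle+\langle X,RY\rangle\big)
\end{equation}
is therefore invariant on $\g_R$. For $c\neq0$, it vanishes exactly when $R$ is skew-symmetric.

We allow $\g$ to be finite-dimensional, or an algebra of formal Laurent series with a residue pairing and a continuous $R$. In the second case, $\g$-valued functions have bounded pole order and are differentiated coefficientwise. A Lax matrix with finitely many components is selected by two data:
\begin{itemize}
\item an ideal $\fn\subset\g_R$, contained in the kernel of $B$, with $\dim\fn^\perp=\dim\g/\fn<\infty$;
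\item a constant $L_0\in\g$ orthogonal to $[\g,\g]_R$.
\end{itemize}
We then take $\fa=\g_R/\fn$ with the level \eqref{BR}, identify $\fa^*$ with $\fn^\perp$, and put
\[
L=L_0+J\,,\qquad DY=c\,\partial_xY+[Y,L]\,.
\]
A zero-curvature equation reads $\partial_kL=DM_k$.

We call $H_k$ \emph{gauge-invariant} if $a_k$ is the class of a $\g$-valued differential function $X_k$ such that
\begin{equation}\label{gaugeinv}
DX_k=0\,,\qquad X_k'(DY)=[Y,X_k]\quad\text{whenever }DY\text{ takes values in }\fn^\perp.
\end{equation}
These conditions express the invariance of $H_k$, and the covariance of its gradient, under $\delta L=DY$. If $\g$ is finite-dimensional, $\fn=0$ and $c=0$, every $\Ad$-invariant function $h_k(L)$ satisfies them with $X_k=\nabla h_k(L)$. Section \ref{sec:DS} gives examples with $B\neq0$.

\section{Lagrangian multiform on an affine coadjoint orbit}\label{sec:main}

\subsection{The Lagrangian \texorpdfstring{$2$}{2}-form and its Euler--Lagrange equations}

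The right-invariant $3$-form on $A$ defined by $-\frac12\gamma$ is closed. Let $\beta$ be a local primitive, so that
\begin{equation}\label{WZ}
(d\varphi^*\beta)_{ijk}=-\tfrac12\gamma(\theta_i,\theta_j,\theta_k)
\end{equation}
for any three coordinate directions. Only $d\beta$ enters the Euler--Lagrange equations and the closure relation, so the choice of $\beta$ is immaterial. We define
\begin{equation}\label{Lag}
\Lag=\sum_k\Lag_k\,dt_k\wedge dx+\sum_{k<l}\Lag_{kl}\,dt_k\wedge dt_l+\varphi^*\beta\,,
\end{equation}
where $J$ is given by \eqref{orbit} and
\begin{align}
\Lag_k&=(J,\theta_k)-\tfrac12B(\theta_x,\theta_k)-h_k\,,\label{Lk}\\
\Lag_{kl}&=\tfrac12B(\theta_k,a_l)-\tfrac12B(\theta_l,a_k)+\tau_l(\partial_kJ)-\tau_k(\partial_lJ)-w_{kl}\,.\label{Lkl}
\end{align}
On a single $(x,t_k)$-plane this is the familiar geometric action of an affine coadjoint orbit \cite{AS}, with Hamiltonian $H_k$. We will use the notation
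\begin{equation}\label{eEF}
e_k=\theta_k-a_k\,,\qquad E_k=\cD e_k=\partial_kJ-v_k\,,\qquad F_{kl}=\partial_ka_l-\partial_la_k-[a_k,a_l]\,.
\end{equation}

\begin{lemma}\label{lem:inv}
Assume \eqref{inv}. Then
\begin{align}
&a_l'v_k-a_k'v_l=[a_k,a_l]\,,\qquad\text{and hence}\qquad F_{kl}=a_l'E_k-a_k'E_l\,,\label{flat}\\
&w_{kl}'\xi=\sigma_k(v_l,\xi)-\sigma_l(v_k,\xi)+\tfrac12B(a_k,a_l'\xi)-\tfrac12B(a_l,a_k'\xi)\,.\label{dw}
\end{align}
Moreover, the following differential functions are constant:
\begin{equation}\label{kappa}
\kappa_{klm}=B(a_k,[a_l,a_m])-\cyc\sigma_k(v_l,v_m)\,.
\end{equation}
\end{lemma}
\begin{proof}
Linearise \eqref{inv}, then use \eqref{DOmega} and \eqref{sigma}:
\begin{align*}
\partial_x(w_{kl}'\xi)&=(\xi,[a_k,a_l])+\Omega(a_k'\xi,a_l)-\Omega(a_l'\xi,a_k)\\
&=(\xi,[a_k,a_l])+(v_l,a_k'\xi)-(v_k,a_l'\xi)+\tfrac12\partial_x\big(B(a_k,a_l'\xi)-B(a_l,a_k'\xi)\big)\\
&=\big(\xi,[a_k,a_l]+a_k'v_l-a_l'v_k\big)+\partial_x\,\mu(\xi)\,,
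\end{align*}
where $\mu(\xi)$ is the right-hand side of \eqref{dw}. Now (F2) gives \eqref{flat} and \eqref{dw}. Next, \eqref{sigma} and \eqref{flat} give
\begin{align*}
\partial_x\cyc\sigma_k(v_l,v_m)&=\cyc(v_k,a_m'v_l-a_l'v_m)=\cyc(v_k,[a_l,a_m])\\
&=\cyc\gamma(\partial_xa_k,a_l,a_m)-\cyc\big(J,[a_k,[a_l,a_m]]\big)\,.
\end{align*}
The first sum is $\partial_x\gamma(a_k,a_l,a_m)$, and the second vanishes by the Jacobi identity. So $\kappa_{klm}$ is constant by (F1).
\end{proof}

Our first main result describes $d\Lag$ without using any equation of motion.

\begin{theorem}\label{th:identity}
For arbitrary differential functions $h_k$ and $w_{kl}=-w_{lk}$, and every field $\varphi$,
\begin{equation}\label{id1}
(d\Lag)_{xkl}=\Omega(a_k,a_l)-\partial_xw_{kl}-\Omega(e_k,e_l)\,.
\end{equation}
If \eqref{inv} holds, then also
\begin{equation}\label{id2}
(d\Lag)_{klm}=\kappa_{klm}+\cyc\Big(\sigma_k(E_l,E_m)-\tfrac12B(e_k,F_{lm})\Big)-\tfrac12\gamma(e_k,e_l,e_m)\,.
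\end{equation}
\end{theorem}
\begin{proof}
Write $\gamma_{xkl}=\gamma(\theta_x,\theta_k,\theta_l)$. By \eqref{WZ} and \eqref{Lag},
\[
(d\Lag)_{xkl}=\partial_k\Lag_l-\partial_l\Lag_k+\partial_x\Lag_{kl}-\tfrac12\gamma_{xkl}\,.
\]
Equations \eqref{DOmega} and \eqref{MC} give
\begin{align*}
\partial_k(J,\theta_l)-\partial_l(J,\theta_k)&=-2\Omega(\theta_k,\theta_l)+(J,[\theta_k,\theta_l])\,,\\
\partial_kB(\theta_x,\theta_l)-\partial_lB(\theta_x,\theta_k)&=B(\partial_x\theta_k,\theta_l)-B(\theta_k,\partial_x\theta_l)-\gamma_{xkl}\,.
\end{align*}
The first two terms of \eqref{Lk} therefore contribute $-\Omega(\theta_k,\theta_l)+\frac12\gamma_{xkl}$. For the last term, \eqref{tau} and \eqref{DOmega} give
\begin{align*}
\partial_lh_k-\partial_kh_l&=(\cD\theta_l,a_k)-(\cD\theta_k,a_l)+\partial_x\big(\tau_k(\partial_lJ)-\tau_l(\partial_kJ)\big)\\
&=\Omega(a_k,\theta_l)+\Omega(\theta_k,a_l)-\partial_x(\Lag_{kl}+w_{kl})\,.
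\end{align*}
Adding the contributions proves \eqref{id1}.

We turn to
\[
(d\Lag)_{klm}=\cyc\partial_m\Lag_{kl}-\tfrac12\gamma(\theta_k,\theta_l,\theta_m)\,,
\]
in which we evaluate $\partial_mw_{kl}$ by \eqref{dw} with $\xi=\partial_mJ$. Since $\partial_l\tau_k(\partial_mJ)-\partial_m\tau_k(\partial_lJ)=\sigma_k(\partial_lJ,\partial_mJ)$, the terms containing $\tau$ or $\sigma$ add up to
\[
\cyc\Big(\sigma_k(\partial_lJ,\partial_mJ)-\sigma_k(v_l,\partial_mJ)-\sigma_k(\partial_lJ,v_m)\Big)
=\cyc\Big(\sigma_k(E_l,E_m)-\sigma_k(v_l,v_m)\Big)\,.
\]
The remaining terms add up to
\begin{align*}
&\tfrac12\cyc\Big(B(a_k,\partial_l\theta_m-\partial_m\theta_l)-B(e_k,\partial_la_m-\partial_ma_l)\Big)-\tfrac12\gamma(\theta_k,\theta_l,\theta_m)\\
&\qquad=\tfrac12\cyc\Big(\gamma(a_k,\theta_l,\theta_m)-\gamma(e_k,a_l,a_m)-B(e_k,F_{lm})\Big)-\tfrac12\gamma(\theta_k,\theta_l,\theta_m)\,.
\end{align*}
Substitute $\theta=a+e$, and let $\gamma_r$ be the part of $\gamma(\theta_k,\theta_l,\theta_m)$ of degree $r$ in $e$. The first cyclic sum is $3\gamma_0+2\gamma_1+\gamma_2$ and the second is $\gamma_1$. The last display thus equals
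\begin{equation}\label{Bpart}
\gamma(a_k,a_l,a_m)-\tfrac12\cyc B(e_k,F_{lm})-\tfrac12\gamma(e_k,e_l,e_m)\,,
\end{equation}
and \eqref{id2} follows.
\end{proof}

\begin{theorem}\label{th:EL}
Assume \eqref{inv}. The multi-time Euler--Lagrange equations of \eqref{Lag} are equivalent to
\begin{equation}\label{EL}
\partial_kJ=\cD a_k\,,\qquad B\,(\theta_k-a_k)=0\,,\qquad k=1,\dots,N\,.
\end{equation}
Every solution $J$ of the hierarchy \eqref{flows} comes from a critical field $\varphi$, with $\Lambda=J|_{t=0}$. On every critical field,
\begin{equation}\label{onshell}
d\Lag=\sum_{k<l<m}\kappa_{klm}\,dt_k\wedge dt_l\wedge dt_m\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $\varphi$ be critical and let $k\neq l$. By Lemma \ref{lem:crit} and \eqref{id1}, $\delta\,\Omega(e_k,e_l)=0$ for all variations. Take $\epsilon=(t_k-s)Y(x)$. On the hyperplane $t_k=s$ we have $\delta J=0$, $\delta e_l=0$ and $\delta e_k=Y$, so that
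\[
0=\Omega(Y,e_l)=(E_l,Y)-\tfrac12\partial_xB(Y,e_l)\,.
\]
Both $Y$ and $s$ are arbitrary. The coefficient of $\partial_xY$ gives $Be_l=0$ everywhere, and then $E_l=0$. This is \eqref{EL}.

Conversely, assume \eqref{EL}. Then $\Omega(\,\cdot\,,e_k)=0$ by \eqref{DOmega}, so
\[
\delta\,\Omega(e_k,e_l)=(\cD\epsilon,[e_k,e_l])=\big(J,[[e_k,e_l],\epsilon]\big)+\gamma(\partial_x\epsilon,e_k,e_l)\,.
\]
The last term vanishes because $\gamma$ is zero whenever one argument lies in $\ker B$. Also $\ad^*_{e_k}J=E_k-\partial_xBe_k=0$. Hence $[e_k,e_l]$ stabilises $J$, and the first term vanishes too. Thus $\delta(d\Lag)_{xkl}=0$.

In \eqref{id2}, $\kappa_{klm}$ is constant. By \eqref{flat}, each term of the cyclic sum is at least quadratic in the quantities $E$, $Be$ and their $x$-derivatives, so its variation vanishes. Each term in the variation of $\gamma(e_k,e_l,e_m)$ keeps an argument in $\ker B$. Thus $\delta(d\Lag)_{klm}=0$, and $\varphi$ is critical by Lemma \ref{lem:crit}. The same observations give \eqref{onshell}.

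Finally, let $J$ solve \eqref{flows}. Then $F_{kl}=0$ by \eqref{flat}, so the system $\partial_k\varphi\,\varphi^{-1}=a_k[J]$ has a solution equal to the identity at $t=0$. By \eqref{MC}, both $J$ and $\Ad^*_\varphi\Lambda+B\theta_x$ solve the linear equations
\[
\partial_k\tilde J=\ad^*_{a_k[J]}\tilde J+B\,\partial_xa_k[J]\,,\qquad \tilde J|_{t=0}=\Lambda\,.
\]
They therefore coincide, and $\varphi$ satisfies \eqref{EL}.
\end{proof}

\subsection{Closure relation, involutivity and the Yang--Baxter equation}

We now specialise to Lie dialgebras and obtain the extension of the main theorem of \cite{CDS}.

\begin{theorem}\label{th:dialgebra}
In the setting of Section \ref{sec:dial}, let $R$ be any solution of the mCYBE, let $c\in\RR$, and let $H_1,\dots,H_N$ be gauge-invariant. Then \eqref{inv} holds with
\begin{equation}\label{wR}
w_{kl}=\tfrac c4\big(\langle X_k,RX_l\rangle-\langle RX_k,X_l\rangle\big)\,.
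\end{equation}
Put $M_k=R_\pm X_k$, with the same sign for all $k$. The multi-time Euler--Lagrange equations of \eqref{Lag} consist of
\begin{equation}\label{zc1}
\partial_kL-c\,\partial_xM_k=[M_k,L]
\end{equation}
and of $B(\theta_k-a_k)=0$. They imply
\begin{equation}\label{zc2}
\partial_kM_l-\partial_lM_k=[M_k,M_l]\,,
\end{equation}
and the closure relation holds.
\end{theorem}
\begin{proof}
For any $Y\in\g$, the condition on $L_0$ and \eqref{BR} give
\[
\langle v_k,Y\rangle=-\langle L,[X_k,Y]_R\rangle+B(\partial_xX_k,Y)=\langle DR_+X_k,Y_+\rangle-\langle DR_-X_k,Y_-\rangle\,.
\]
As $DX_k=0$, we have $DR_+X_k=DR_-X_k$, and so $v_k=DM_k$. It follows that
\[
(v_l,a_k)=\langle DM_l,X_k\rangle=c\,\partial_x\langle M_l,X_k\rangle\,.
\]
Antisymmetrising and using \eqref{DOmega} proves \eqref{inv} with \eqref{wR}. The Euler--Lagrange equations now follow from Theorem \ref{th:EL}.

Taking $Y=X_l$ and $Y=M_l$ in \eqref{gaugeinv} gives
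\begin{equation}\label{Xrel}
[X_l,X_k]=0\,,\qquad X_k'v_l=[M_l,X_k]\,.
\end{equation}
On solutions of \eqref{zc1} we therefore have $\partial_kX_l-\partial_lX_k=[X_k,X_l]_R$. Applying the homomorphism $R_\pm$ gives \eqref{zc2}.

It remains to prove that $\kappa_{klm}=0$. We take $M_k=R_+X_k$. Linearising $DX_k=0$ in a direction $\eta(x)\in\fn^\perp$ gives $D(X_k'\eta)=[\eta,X_k]$. By \eqref{sigma} and \eqref{Xrel},
\begin{align*}
\partial_x\sigma_k(v_l,\eta)&=\langle DM_l,X_k'\eta\rangle-\langle\eta,[M_l,X_k]\rangle\\
&=c\,\partial_x\langle M_l,X_k'\eta\rangle-\langle M_l,[\eta,X_k]\rangle-\langle\eta,[M_l,X_k]\rangle
=c\,\partial_x\langle M_l,X_k'\eta\rangle\,.
\end{align*}
Hence $\sigma_k(v_l,\eta)=c\langle M_l,X_k'\eta\rangle$ by (F2). In particular,
\[
\sigma_k(v_l,v_m)=c\,\langle X_k,[M_l,M_m]\rangle\,.
\]
On the other hand, $R_\pm$ are homomorphisms and $R_-X_k=M_k-X_k$, so
\begin{align*}
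B(a_k,[a_l,a_m])&=c\langle M_k,[M_l,M_m]\rangle-c\langle M_k-X_k,[M_l-X_l,M_m-X_m]\rangle\\
&=c\cyc\langle X_k,[M_l,M_m]\rangle\,.
\end{align*}
In the last step, the terms with two or three factors $X$ vanish by \eqref{Xrel}. The two parts of \eqref{kappa} cancel, and \eqref{onshell} gives the closure relation.
\end{proof}

\begin{remark}
Take $\g$ finite-dimensional, $\fn=0$, $L_0=0$, $c=0$, $\Lambda$ constant, and let the $h_k$ be invariant functions of $L$. Then $B$, $\tau_k$ and $w_{kl}$ vanish, and we may take $\beta=0$. The form $\Lag$ is the wedge product of \eqref{CDSform} with $dx$, and $x$ is only a parameter. Theorem \ref{th:dialgebra} becomes the main theorem of \cite{CDS}, and \eqref{id1} becomes, up to sign conventions, the off-shell identity of that paper. The associativity of $\cdot_R$ assumed there is not needed. If instead $c\neq0$ and $R$ is skew-symmetric, then $B=0$ and \eqref{wR} has the form of the potential term of \cite{CStV}.
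\end{remark}

For general Hamiltonians, the relation between closure and involutivity is as follows.

\begin{corollary}\label{cor:closure}
Let $h_k$ and $w_{kl}$ be arbitrary. The substitution $\theta_k=a_k$ annihilates $d\Lag$ identically, for every $\Lambda$, if and only if \eqref{inv} holds and all the constants $\kappa_{klm}$ vanish.
\end{corollary}
\begin{proof}
As $\Lambda$ varies, $J\in U$ and its $x$-derivatives at a point take all values. By \eqref{id1}, the components $(d\Lag)_{xkl}$ vanish exactly when \eqref{inv} holds. The other components are then $\kappa_{klm}$, by \eqref{id2}.
\end{proof}

The second condition cannot be dropped, even when $B=0$.

\begin{proposition}\label{prop:example}
There are three local Hamiltonians in involution with $\kappa_{123}=-3$. For these, $\Lag$ cannot be made closed on all solutions of the hierarchy by adding to the $\Lag_{kl}$ functions that depend only on the field and its derivatives.
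\end{proposition}
\begin{proof}
Let $A$ be the product of three copies of the connected affine group of the line. Take $B=0$, let $U$ be an open coadjoint orbit, and let $\Lambda\in U$ be constant. The group acts simply transitively on $U$, and $U\simeq\RR^6$ has global coordinates with $\{q_i,p_j\}=\delta_{ij}$. Since \eqref{tau} determines $a_k$ and $\tau_k$ uniquely, we may compute in these coordinates. For each cyclic permutation $(k,l,m)$ of $(1,2,3)$, put
\[
h_k=p_k+q_l\,\partial_xq_m\,.
\]
Then
\[
\Omega(a_k,a_l)=\frac{\delta H_k}{\delta q_l}-\frac{\delta H_l}{\delta q_k}=2\,\partial_xq_m\,,
\]
so \eqref{inv} holds. The flows are
\[
\partial_kq_i=\delta_{ki}\,,\qquad \partial_kp_k=0\,,\qquad \partial_kp_l=-\partial_xq_m\,,\qquad \partial_kp_m=\partial_xq_l\,.
\]
They can be solved for arbitrary initial data. We have $\tau_k=q_l\,dq_m$ and $\sigma_k=dq_l\wedge dq_m$. Hence $\sigma_k(v_l,v_m)=1$ and $\kappa_{123}=-3$.

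Suppose that we add functions $u_{kl}$ to $\Lag_{kl}$. On solutions, we can eliminate time derivatives and regard $u_{kl}$ as a differential function. The vanishing of the $xkl$ component requires $\partial_xu_{kl}=0$, so $u_{kl}$ is constant on solutions by (F1). The $123$ component is therefore still $-3$.
\end{proof}

\begin{remark}
It is known that $d\Lag$ is constant on solutions, and that closure implies involutivity for the $2$-forms considered in \cite{SV,Ver}. The constant is usually shown to vanish by using a trivial solution \cite{Ver} or a grading \cite{Yan}. Formula \eqref{kappa} computes it without either. The densities in Proposition \ref{prop:example} are modelled on the momenta of a string in a constant $3$-form background, see \cite{ASt}.
\end{remark}

\section{Removing alien derivatives by reduction}\label{sec:cov}

The coefficient $\Lag_{kl}$ depends on $\partial_x\varphi$ through $J$. Such a derivative, transverse to the $(t_k,t_l)$-plane, is called \emph{alien}. We now remove it in the situation relevant to sigma models. The reduction by an isotropic subalgebra that we use goes back, for a single Hamiltonian, to Klim\v{c}\'ik and \v{S}evera \cite{KS}.

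Assume that $B$ is nondegenerate, and use it to identify $\fa^*$ with $\fa$. Assume also that the $h_k$ contain no derivatives of $J$ and satisfy \eqref{inv}. Then $a_k'$ is the Hessian of $h_k$, a $B$-symmetric endomorphism of $\fa$. By \eqref{dw}, the $w_{kl}$ contain no derivatives either. Let $\fk\subset\fa$ be a subalgebra with $\fk^\perp=\fk$.

The multi-time now has coordinates $t_1,\dots,t_N$ only. The independent fields are $\varphi\in A$, $J\in U$ and a $\fk$-valued $1$-form $\hat b$. We do not impose \eqref{orbit}. Put
\[
a=\sum_ka_k(J)\,dt_k\,,\qquad w=\sum_{k<l}w_{kl}(J)\,dt_k\wedge dt_l\,,\qquad e=\theta-a\,,\qquad b=\Ad_\varphi\hat b\,.
\]
For $1$-forms $y,y'$ we write $B(y\wedge y')_{kl}=B(y_k,y'_l)-B(y_l,y'_k)$, and we define $[y\wedge y']$ in the same way. Consider
\begin{equation}\label{Lcov}
\widetilde\Lag=\tfrac12B(\theta\wedge a)+\tfrac12B(b\wedge e)-w+\varphi^*\beta\,.
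\end{equation}
The only derivatives in its $kl$ coefficient are $\partial_k\varphi$ and $\partial_l\varphi$. We need the following transversality condition.
\begin{itemize}
\item[(T)] For all $\varphi$ and $J$, if $f_1,\dots,f_N\in\Ad_\varphi\fk$ satisfy $a_l'f_k=a_k'f_l$ for all $k,l$, then all the $f_k$ vanish.
\end{itemize}

\begin{theorem}\label{th:cov}
Under condition {\rm(T)}, the multi-time Euler--Lagrange equations of \eqref{Lcov} are equivalent to
\begin{equation}\label{ELcov}
\theta=a+b\,,\qquad da=\tfrac12[a\wedge a]\,.
\end{equation}
On their solutions, $(d\widetilde\Lag)_{klm}=\kappa_{klm}$. Suppose moreover that $\sum_kc_kh_k=\frac12B(J,J)$ for some constants $c_k$, and put $\partial_x=\sum_kc_k\partial_k$. Then the second equation in \eqref{ELcov} is equivalent to the hierarchy \eqref{flows}.
\end{theorem}
\begin{proof}
By \eqref{dw}, $\delta w=\frac12B(a\wedge\delta a)$. Put $y=a-b$ and $f=e-b$. We use $\delta\theta=d\epsilon+[\epsilon,\theta]$, $\delta b=\Ad_\varphi\delta\hat b+[\epsilon,b]$ and \eqref{WZ}. Modulo the differential of a $1$-form linear in $\epsilon$, we obtain
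\[
2\,\delta\widetilde\Lag=B(\Ad_\varphi\delta\hat b\wedge e)+B(f\wedge\delta a)
+B\Big(\epsilon,\,-dy+[\theta\wedge y]+[b\wedge e]-\tfrac12[\theta\wedge\theta]\Big)\,.
\]
No derivative of a variation occurs here. The fields are therefore critical exactly when the three terms vanish for all $\delta\hat b$, $\delta J$ and $\epsilon$.

The first term vanishes when $e_k\in\Ad_\varphi\fk$ for all $k$, and the second when $a_l'f_k=a_k'f_l$ for all $k,l$. By (T), these two conditions together are equivalent to $f=0$, which is the first equation in \eqref{ELcov}. In that case $b=e=\theta-a$ and $y=2a-\theta$. Since $d\theta=\frac12[\theta\wedge\theta]$, the third term becomes $B(\epsilon,-2\,da+[a\wedge a])$. This gives the second equation.

On solutions, $B(b\wedge e)=0$, so $\widetilde\Lag$ equals $\frac12B(\theta\wedge a)-w+\varphi^*\beta$. The differential of this form is \eqref{Bpart}, whose derivation used \eqref{dw}, \eqref{WZ} and the Maurer--Cartan equation, but not \eqref{orbit}. Now $F_{lm}=0$, and $\gamma(e_k,e_l,e_m)=0$ because $\Ad_\varphi\fk$ is an isotropic subalgebra. What remains is $\gamma(a_k,a_l,a_m)=\kappa_{klm}$.

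Finally, $\sum_lc_la_l=J$ gives $\sum_lc_lF_{kl}=\partial_kJ-v_k$. Conversely, \eqref{flows} implies $F_{kl}=0$ by \eqref{flat}.
\end{proof}

\section{Drinfeld--Sokolov hierarchy with a non-skew-symmetric \texorpdfstring{$r$}{r}-matrix}\label{sec:DS}

Our first example illustrates Theorem \ref{th:dialgebra}. It is the homogeneous Drinfeld--Sokolov hierarchy, which contains the $n$-wave equations, taken with its Kac--Moody Poisson bracket.

\paragraph{Algebraic setup:} Let $\ff=\mathfrak{gl}(n)$ and $\g=\ff((z^{-1}))$. Let $\langle X,Y\rangle$ be the constant term of $\Tr XY$. Let $R$ be $+1$ on $\ff[z]$ and $-1$ on $z^{-1}\ff[[z^{-1}]]$, and take $c=1$. Then $B(X,Y)=\Tr X_0Y_0$, where $X_0$ and $Y_0$ are the constant terms. Let $\fn$ consist of the series without constant term, so that $\fa\simeq\ff$ and $\fn^\perp=\ff$. No $R$-bracket has a term in $z^{-1}$. We may therefore take
\[
L=zQ+J\,,
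\]
where $Q$ is a constant diagonal matrix with distinct entries.

\paragraph{Hamiltonians:} By \cite[\S1]{DS}, there are a series $T=1+O(z^{-1})$ and a diagonal series $\Delta\in\ff[[z^{-1}]]$, whose coefficients are differential polynomials in $J$, such that
\[
T^{-1}LT-T^{-1}\partial_xT=zQ+\Delta\,.
\]
For constant diagonal $C_k\in\ff[z]$, put $h_k=\langle C_k,\Delta\rangle$ and $X_k=TC_kT^{-1}$. We check \eqref{gaugeinv}.

Let $D_0=\partial_x-\ad(zQ+\Delta)$, so that $T^{-1}(DY)T=D_0(T^{-1}YT)$. Since $D_0C_k=0$, we have $DX_k=0$. With $\Theta=T^{-1}(T'\xi)$, linearisation gives $\Delta'\xi=T^{-1}\xi T-D_0\Theta$. Hence
\[
h_k'\xi=\langle X_k,\xi\rangle-\partial_x\langle C_k,\Theta\rangle\,,
\]
and $a_k$ is the constant term of $X_k$. If $\xi=DY$, then $D_0(T^{-1}YT-\Theta)=\Delta'\xi$ is diagonal. The operator $D_0$ preserves diagonal and off-diagonal series. It is injective on the latter, as one sees from the highest power of $z$. So $T^{-1}YT-\Theta$ is diagonal, and
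\[
X_k'\xi=T[\Theta,C_k]T^{-1}=[Y,X_k]\,.
\]

\paragraph{Lagrangian description:} The field $\varphi$ takes values in $GL(n)$, and $J=\varphi\Lambda\varphi^{-1}+\partial_x\varphi\,\varphi^{-1}$. By Theorem \ref{th:dialgebra}, the form \eqref{Lag} with coefficients
\begin{align*}
\Lag_k&=\Tr\big(\Lambda\varphi^{-1}\partial_k\varphi+\tfrac12\theta_x\theta_k\big)-\langle C_k,\Delta\rangle\,,\\
\Lag_{kl}&=\tfrac12\Tr(\theta_ka_l-\theta_la_k)+\langle C_k,T^{-1}\partial_lT\rangle-\langle C_l,T^{-1}\partial_kT\rangle
-\tfrac14\big(\langle X_k,RX_l\rangle-\langle RX_k,X_l\rangle\big)
\end{align*}
satisfies the closure relation. Its Euler--Lagrange equations are $\partial_k\varphi\,\varphi^{-1}=a_k$. They imply \eqref{zc1} and \eqref{zc2}, with $M_k$ the polynomial part of $X_k$.

\section{Affine Gaudin models}\label{sec:Gaudin}

The local charges of an affine Gaudin model are attached to the zeros of its twist function \cite{LMV}. We treat them by applying Theorem \ref{th:EL} directly.

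\paragraph{Algebraic setup:} Let $\ff$ be a finite-dimensional real Lie algebra with a nondegenerate invariant symmetric form $\langle\,,\rangle$. The twist function is $\chi=q/p$, where $p,q\in\RR[z]$ are coprime and have the same degree $n\geq1$. Their roots may be complex and multiple. Let $\Res_p$ and $\Res_q$ denote the sums of the residues at the roots of $p$ and $q$. Put
\[
\fa=\ff[z]/p\,\ff[z]\,,\qquad B(X,Y)=\Res_p\,\chi\langle X,Y\rangle\,.
\]
The level $B$ is nondegenerate, and we use it to identify $\fa^*$ with $\fa$. This is the current algebra of the affine Gaudin model with twist function $\chi$ \cite{Vic}. The following description of $\fa$ through the zeros of $\chi$ is that of Lacroix and Vicedo \cite{LV}.

A rational function $M$ which is regular at the roots of $p$ has a class $jM\in\fa$, and $j$ preserves brackets. Since $q$ is invertible modulo $p$, the map $j$ restricts to a linear bijection from
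\[
\cR=\{u/q\;:\;u\in\ff[z],\ \deg u<n\}
\]
onto $\fa$. If $G$ is rational and regular at the roots of $q$, there is a unique $\pi G\in\cR$ with $\chi\,\pi G\equiv G$ modulo $q$. It is the sum of the principal parts of $G/\chi$ at these roots. Thus $j\pi$ is a linear isomorphism $\ff[z]/q\,\ff[z]\to\fa$. The function $\chi\langle\pi G,\pi\tilde G\rangle$ is $O(z^{-2})$ at infinity, so the residue theorem gives
\begin{equation}\label{isom}
B(j\pi G,j\pi\tilde G)=-\Res_q\,\chi^{-1}\langle G,\tilde G\rangle\,.
\end{equation}

\paragraph{Lax matrix and Hamiltonians:} The Lax matrix is the element $L\in\cR$ with $jL=J$. Put $\Gamma=\chi L$, so that $L=\pi\Gamma$. Choose $\rho_k\in\RR[z]$ and homogeneous invariant polynomials $P_k$ on $\ff$, of degrees $s_k+1\ge2$. Define
\begin{equation}\label{GaudinH}
h_k=-\Res_q\,\chi^{-1}\rho_k\,P_k(\Gamma)\,,\qquad G_k=\rho_k\nabla P_k(\Gamma)\,,\qquad M_k=\pi G_k\,.
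\end{equation}
By \eqref{isom}, $\delta h_k=B(jM_k,\delta J)$, that is, $a_k=jM_k$.

\paragraph{Lagrangian description:} The multiform exists whenever these Hamiltonians are in involution.

\begin{theorem}\label{th:Gaudin}
The Hamiltonians \eqref{GaudinH} are in involution if and only if, for each pair $k,l$, either $q$ divides $\rho_k\rho_l$ or the Hessians of $P_k$ and $P_l$ commute at every point of $\ff$. In that case the following hold.
\begin{enumerate}
\item The form \eqref{Lag}, with coefficients \eqref{Lk} and
\begin{equation}\label{GaudinL}
\Lag_{kl}=\tfrac12B(\theta_k,a_l)-\tfrac12B(\theta_l,a_k)-\frac{s_l-s_k}{2(s_l+s_k)}\,B(a_k,a_l)\,,
\end{equation}
satisfies the closure relation.
\item Its multi-time Euler--Lagrange equations are $\partial_k\varphi\,\varphi^{-1}=jM_k$. They imply, identically in $z$,
\begin{equation}\label{Gaudinzc}
\partial_kL-\partial_xM_k=[M_k,L]\,,\qquad \partial_kM_l-\partial_lM_k=[M_k,M_l]\,.
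\end{equation}
Every solution of \eqref{Gaudinzc} arises in this way for some $\Lambda$.
\item Suppose that $\langle\,,\rangle$ is definite and that $q$ has $n\ge2$ distinct real roots $\zeta_i$. Suppose that $N\ge n$ and that, for $i,i'\le n$, we have $P_i(X)=\frac12\langle X,X\rangle$ and $\rho_i(\zeta_{i'})=\delta_{ii'}$. Then, for every subalgebra $\fk=\fk^\perp$ of $\fa$, the form \eqref{Lcov} satisfies the closure relation. Its Euler--Lagrange equations are $\theta=a+b$ and \eqref{Gaudinzc}, with $\partial_x=\partial_1+\dots+\partial_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Introduce an extra index $0$ by $G_0=\Gamma$, $M_0=L$ and $a_0=J$. The gradient of an invariant polynomial at $X$ lies in the centre of the centraliser of $X$. Hence the $G_k$ commute pairwise.

Write $M_k=G_k/\chi+r_k$, with $r_k$ regular at the roots of $q$. Then
\[
\chi[M_k,M_l]=[G_k,r_l]+[r_k,G_l]+\chi[r_k,r_l]
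\]
is regular at these roots. The function $[M_k,M_l]$ has no poles elsewhere and vanishes at infinity. Therefore
\begin{equation}\label{MM}
[M_k,M_l]=\pi\big([G_k,r_l]+[r_k,G_l]\big)\in\cR\,.
\end{equation}
Since $G_m$ commutes with $G_k$ and $G_l$, equation \eqref{isom} gives
\begin{equation}\label{triple}
B(a_m,[a_k,a_l])=-\Res_q\,\chi^{-1}\big\langle G_m,[G_k,r_l]+[r_k,G_l]\big\rangle=0\,,\qquad k,l,m\geq0\,.
\end{equation}

The case $m=0$ shows that $\Omega(a_k,a_l)=\alpha(\partial_xJ)$, where $\alpha$ is the $1$-form on $\fa$ given by
\[
\alpha(\xi)=\tfrac12B(a_k,a_l'\xi)-\tfrac12B(a_l,a_k'\xi)\,.
\]
If $\alpha$ is exact, then \eqref{inv} holds. Conversely, \eqref{inv} implies $\alpha=dw_{kl}$ by \eqref{dw}. As
\[
d\alpha(\xi,\eta)=B\big(\xi,(a_k'a_l'-a_l'a_k')\eta\big)\,,
\]
involutivity is equivalent to the commutation of $a_k'$ and $a_l'$. Under the isomorphism $j\pi$, their commutator becomes $\rho_k\rho_l\,[\Hess P_k,\Hess P_l](\Gamma)$ modulo $q$. This vanishes under either of the stated conditions. For the converse, take $\Gamma$ congruent to an arbitrary constant modulo $q$.

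If $\alpha$ is closed, homogeneity gives the primitive
\begin{equation}\label{Euler}
w_{kl}=\frac{\alpha(J)}{s_k+s_l}=\frac{s_l-s_k}{2(s_l+s_k)}\,B(a_k,a_l)\,.
\end{equation}
Thus \eqref{Lkl} becomes \eqref{GaudinL}. Since $\sigma_k=0$, equation \eqref{triple} says that $\kappa_{klm}=0$. Part 1 now follows from Theorem \ref{th:EL}.

As $B$ is nondegenerate, \eqref{EL} is equivalent to $\theta_k=a_k$. By \eqref{MM}, both sides of each equation in \eqref{Gaudinzc} lie in $\cR$, where $j$ is injective. These equations are therefore equivalent to $\partial_kJ=v_k$ and $F_{kl}=0$. Part 2 follows from Theorem \ref{th:EL} and \eqref{flat}.

In part 3, \eqref{isom} gives $h_1+\dots+h_n=\frac12B(J,J)$. By Theorem \ref{th:cov} it suffices to verify (T). The operators $a_1',\dots,a_n'$ are the projectors of a decomposition $\fa=\bigoplus_iV_i$, where $V_i=j\pi(\rho_i\ff)$. By \eqref{isom}, the restriction of $B$ to $V_i$ is $-\langle\,,\rangle/\chi'(\zeta_i)$. It is definite, so $V_i\cap\Ad_\varphi\fk=0$.

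Let the $f_k$ be as in (T). For distinct $i,i'\le n$, the element $a_{i'}'f_i=a_i'f_{i'}$ lies in $V_i\cap V_{i'}=0$. Hence $f_i\in V_i\cap\Ad_\varphi\fk=0$. For any $k$ we then have $a_i'f_k=a_k'f_i=0$ for all $i\le n$, so $f_k=0$.
\end{proof}

\begin{remark}\label{rem:EHMM}
Infinite families with commuting Hessians are known. For $\ff=\mathfrak{so}(d)$ one may take $P(X)=\Tr X^{s+1}$ with $s$ odd. The Hessians are proportional to the maps $\xi\mapsto\sum_iX^i\xi X^{s-1-i}$, which commute. For every compact simple $\ff$, there are invariant polynomials of degree $s+1$, with $s$ running over the exponents modulo the Coxeter number, whose charges in the principal chiral model are in involution \cite{EHMM,Ev}. By the criterion above, their Hessians commute, so they can be used with every $\chi$ considered here.
\end{remark}

\begin{remark}
The zero-curvature equations \eqref{Gaudinzc} were obtained in the Hamiltonian formalism by Lacroix, Magro and Vicedo \cite{LMV}. They proved the second one in types B, C and D and conjectured it in type A. For our class of twist functions, the proof above applies to all types.
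\end{remark}

\section{Principal chiral model}\label{sec:PCM}

\paragraph{Algebraic setup:} The principal chiral model corresponds to $\chi=(1-z^2)/z^2$ and $\fk=z\ff$. Eliminating auxiliary fields from \eqref{Lcov} leads to a compact formula, which we state and verify directly.

Let $g$ be a field with values in a Lie group with Lie algebra $\ff$, let $\vartheta=dg\,g^{-1}$, and let $u_\pm$ be two $\ff$-valued fields. Let $P_s$ be finitely many homogeneous invariant polynomials, of distinct degrees $s+1\geq 2$, with commuting Hessians. We assume that they include $P_1(X)=\frac12\langle X,X\rangle$. Introduce times $t_s^\pm$ and put
\[
m^\pm=\sum_s\nabla P_s(u_\pm)\,dt_s^\pm\,,\qquad
W^\pm=\sum_{r<s}\frac{s-r}{s+r}\,\big\langle\nabla P_r(u_\pm),\nabla P_s(u_\pm)\big\rangle\,dt_r^\pm\wedge dt_s^\pm\,.
\]

\paragraph{Lagrangian description:} Consider
\begin{equation}\label{LPCM}
\Lag_{\rm PCM}=\langle\vartheta\wedge(m^+-m^-)\rangle+\langle m^+\wedge m^-\rangle-W^++W^-\,.
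\end{equation}
Its coefficient along $dt_1^+\wedge dt_1^-$ is a first-order Lagrangian. After elimination of $u_\pm$ it becomes the usual Lagrangian $-\langle\partial_{t_1^+}g\,g^{-1},\partial_{t_1^-}g\,g^{-1}\rangle$.

\begin{proposition}\label{prop:PCM}
The fields $g,u_\pm$ are critical for \eqref{LPCM} if and only if
\[
M(z)=\frac{m^+}{1-z}+\frac{m^-}{1+z}
\]
satisfies $M(0)=dg\,g^{-1}$ and $dM=\frac12[M\wedge M]$ for all $z\neq\pm1$. The closure relation holds.
\end{proposition}
\begin{proof}
The argument leading to \eqref{Euler} gives $\delta W^\pm=\langle m^\pm\wedge\delta m^\pm\rangle$, and hence $dW^\pm=-\langle m^\pm\wedge dm^\pm\rangle$. The variation of \eqref{LPCM} with respect to $u_\pm$ is therefore
\[
\pm\big\langle(\vartheta-m^+-m^-)\wedge\delta m^\pm\big\rangle\,.
\]
The components along $dt_s^\mp\wedge dt_1^\pm$ show that both variations vanish exactly when $\vartheta=m^++m^-$. Varying $g$ gives
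\[
d(m^+-m^-)=[\vartheta\wedge(m^+-m^-)]\,.
\]
Since $[m^\pm\wedge m^\pm]=0$, the right-hand side is zero, and the Maurer--Cartan equation reads $d(m^++m^-)=[m^+\wedge m^-]$. The equation for $g$ is thus equivalent to
\[
dm^+=dm^-=\tfrac12[m^+\wedge m^-]\,,
\]
which is the flatness of $M(z)$.

On solutions, $\Lag_{\rm PCM}=-\langle m^+\wedge m^-\rangle-W^++W^-$. Its differential is a linear combination of the forms $\langle m^\pm\wedge[m^+\wedge m^-]\rangle$. These vanish by invariance, because $[m^\pm\wedge m^\pm]=0$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

The Lagrangian $1$-form of \cite{CDS} is the level zero case of a Lagrangian $2$-form on affine coadjoint orbits. The skew-symmetric part of the $r$-matrix supplies the potential \eqref{wR}, and its symmetric part supplies the Wess--Zumino term. In field theory the closure relation requires the vanishing of the constants \eqref{kappa} in addition to involutivity. We proved this vanishing for gauge-invariant Hamiltonians of a Lie dialgebra and for the local charges of affine Gaudin models. For the models of Section \ref{sec:Gaudin}, this solves the problem raised at the end of \cite{CDS}.

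Two restrictions remain. First, we have not treated cyclotomic models with gauge constraints, such as coset sigma models, in which some charges commute only on the constraint surface \cite{LMV}. They would seem to need a $2$-form version of the gauging procedure of \cite{CHSV}. Second, we removed the alien derivatives only under the hypotheses of Section \ref{sec:cov}. We do not know whether this is possible for every hierarchy covered by Theorem \ref{th:dialgebra}.

\end{document}
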